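\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\wt}{\widetilde}
\newcommand{\ipc}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[A short proof of the landscape law]{A short proof of the landscape law on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the landscape law of Arnold, Filoche, Mayboroda, Wang, and Zhang for tight-binding Schr\"odinger operators. It shows that $cN_u(c\mu)\le N(\mu)\le N_u(2\mu)$ for every non-negative potential and every energy, with $c>0$ depending only on the dimension. Thus the lower bound needs no correction term, no doubling hypothesis, and no randomness.
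\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper is about counting the eigenvalues of a discrete Schr\"odinger operator $H=-\Delta+V$. The classical tools apply in particular regimes: the Weyl law and the Fefferman--Phong box counting \cite{Fe} to high energies or regular potentials, and Lifshitz tails to random potentials near a spectral edge. The \emph{landscape law} covers the whole spectrum by counting boxes for the effective potential $1/u$, where $u$ is the localization landscape of \cite{FM}. It was proved in the continuum in \cite{DFM}, on the lattice in \cite{AFMWZ}, and on more general graphs in \cite{SWZ}. In all three works the general lower bound contains a negative term. This term is then removed in special cases, either under a doubling hypothesis on $u$ or, in expectation, for random potentials. The related two-sided bounds of \cite{BFS1,BFS2} rely on a Harnack inequality for $u$.

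Here we replace the several lower bound arguments of \cite{AFMWZ} by a single elementary one, in which the negative term never arises.

We keep the setting of \cite{AFMWZ}. Let $\Lambda=(\Z/K\Z)^d$ with $K\ge3$, and write $x\sim y$ for nearest neighbors. Given $V:\Lambda\to[0,\infty)$, not identically zero, let
\[
Hf=-\Delta f+Vf,\qquad \Delta f(x)=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr).
\]
The landscape function is the solution of $Hu=1$; it is positive. For an integer $s\ge1$, cut $\{1,\dots,K\}$ into consecutive intervals of $s$ sites, followed by one shorter interval if $s\nmid K$. Products of these intervals form a partition $\cP(s)$ of $\Lambda$ into boxes. For $\mu>0$, the integrated density of states and the landscape counting function are
\begin{align*}
N(\mu)&=K^{-d}\,\#\{\text{eigenvalues $\lambda\le\mu$ of $H$, with multiplicity}\},\\
N_u(\mu)&=K^{-d}\,\#\Bigl\{Q\in\cP\bigl(\lceil\mu^{-1/2}\rceil\bigr):\ \min_Q\frac1u\le\mu\Bigr\}.
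\end{align*}
A constant is called \emph{dimensional} if it depends only on $d$.

\begin{theorem}\label{thm:upper}
For every $V$ as above and every $\mu>0$, we have $N(\mu)\le N_u(2\mu)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a dimensional constant $c>0$ such that, for every $V$ as above and every $\mu>0$, we have $N(\mu)\ge c\,N_u(c\mu)$.
\end{theorem}

Since $N$ is non-decreasing, we may apply Theorem~\ref{thm:lower} at $c'\mu/c$ and Theorem~\ref{thm:upper} at $C'\mu/2$ to get
\begin{equation}\label{eq:law}
c\,N_u(c'\mu)\le N(\mu)\le N_u(C'\mu)\qquad\text{for all }\mu>0,\ \ 0<c'\le c,\ \ C'\ge2.
\end{equation}

\subsection{Deterministic potentials}
The landscape law of \cite{AFMWZ} consists of Theorems 1--3 there, and \eqref{eq:law} contains all three. The choice $C'=4d$ is their Theorem~1. The choices $c'=c\alpha^{d+2}$ and $c'=c\alpha^2$ give, for all $\mu>0$ and $0<\alpha<1$,
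\[
N(\mu)\ge c\,\alpha^dN_u(c\alpha^{d+2}\mu)\qquad\text{and}\qquad N(\mu)\ge c\,N_u(c\alpha^2\mu).
\]
These are the two inequalities of their Theorem~2, with the negative terms deleted. The choice $c'=c$ gives their Theorem~3 without its scaling hypothesis, and their Corollary~1 without periodicity, in both cases with dimensional constants. To our knowledge, Theorem~\ref{thm:lower} is new in this generality.

\subsection{Disordered potentials and the dual landscape}
Because \eqref{eq:law} holds for each potential, it can be averaged. A random potential may vanish identically with positive probability; on that event we interpret $1/u$ as $0$.

\begin{corollary}\label{cor:random}
For any random non-negative potential, in particular for the Anderson model, and for any $C'\ge2$,
\[
c\,\E N_u(c\mu)\le\E N(\mu)\le\E N_u(C'\mu)\qquad\text{for all }\mu>0.
\]
\end{corollary}

\begin{corollary}\label{cor:dual}
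Let $K$ be even, let $0\le V\le V_{\max}$, and let $\wt u$ be the landscape function of the potential $V_{\max}-V$. If $\wt\mu:=4d+V_{\max}-\mu>0$ and $C'\ge2$, then
\[
1-N_{\wt u}(C'\wt\mu)\le N(\mu)\le1-c\,N_{\wt u}(c\wt\mu/2).
\]
For a random potential the same holds in expectation.
\end{corollary}

These contain Theorem~4 and Corollary~2 of \cite{AFMWZ}, now with constants independent of the distribution of $V$. The proofs in \cite{AFMWZ} pass through Lifshitz tail estimates. We do not need those estimates and do not reprove them.

\subsection{The method}
Our proof of Theorem~\ref{thm:upper} is that of \cite{DFM,AFMWZ}, with the sharp Poincar\'e constant. For Theorem~\ref{thm:lower} we use the same test functions $u\chi$ as those papers, where $\chi$ is a cut-off, and change only where they are placed. Such a function has low energy if $u$ is close to its local maximum on a fixed fraction of the support of $\chi$. This can fail near a given point where $u$ is large. We therefore lower paraboloids onto the graph of $u$ and work near the points of contact. The paraboloid bounds $u$ from above around each contact point, and the inequality $\Delta u\ge-1$ forces the contact points to be numerous.

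Counting contact points is the Alexandrov--Bakelman--Pucci method, in the form used by Cabr\'e \cite{Ca} and Savin \cite{Sa}; for difference equations it goes back to Kuo and Trudinger \cite{KT}. Moving to a nearby point where a function obeys a doubling bound is also a familiar device, see \cite{PQS}. What we add is the application to the landscape, where the required statement (Lemma~\ref{lem:contact}) takes a few lines to prove. It replaces the Moser--Harnack inequality, the averaging over translated partitions, the Green's function and Poisson kernel estimates, and the large deviation argument of \cite{AFMWZ}. All energies and all sizes of the torus are treated at once. The only facts we quote are the min-max principle and the spectrum of a path graph.

Section~\ref{sec:pre} collects two routine lemmas. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Section~\ref{sec:law}, and the corollaries in Section~\ref{sec:random}.

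\section{Preliminaries}\label{sec:pre}

We write $A\lesssim B$, or $B\gtrsim A$, if $A\le CB$ for a dimensional constant $C>0$. Functions are real-valued, and $\sum_{x\sim y}$ counts each edge once. The form
\begin{equation}\label{eq:form}
\ipc{f}{Hf}=\sum_{x\sim y}\bigl(f(x)-f(y)\bigr)^2+\sum_xV(x)f(x)^2
\end{equation}
is positive definite because $V\not\equiv0$, so $u$ is well defined. The identity in the first lemma is from \cite{ADFJM,WZ}.

\begin{lemma}\label{lem:u}
We have $u>0$ and $\Delta u\ge-1$. For every function $\chi$ on $\Lambda$,
\begin{equation}\label{eq:identity}
\ipc{u\chi}{H(u\chi)}=\sum_{x\sim y}u(x)u(y)\bigl(\chi(x)-\chi(y)\bigr)^2+\sum_xu(x)\chi(x)^2.
\end{equation}
\end{lemma}

\begin{proof}
At a minimum point of $u$ we have $Vu=1+\Delta u\ge1$. Hence $u>0$, and then $\Delta u=Vu-1\ge-1$ everywhere. Next, $Hu=1$ gives
\[
H(u\chi)(x)=\chi(x)+\sum_{y:\,y\sim x}u(y)\bigl(\chi(x)-\chi(y)\bigr).
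\]
Multiply by $u(x)\chi(x)$ and sum over $x$.
\end{proof}

For $x\in\Lambda$, let $|x|$ be the Euclidean length of a shortest representative of $x$ in $\Z^d$. Then $|x-y|$ is a metric on $\Lambda$, and $B(a,t)$ denotes the closed ball of radius $t$ about $a$.

\begin{lemma}\label{lem:balls}
Let $a\in\Lambda$, $r>0$, $k\ge1$, and $s\in\{1,2,\dots\}$. Then
\begin{enumerate}
\item[(i)] $\#B(a,kr)\le(3k\sqrt d)^d\,\#B(0,r)$;
\item[(ii)] $B(a,ks)$ meets at most $(2k+4)^d$ boxes of $\cP(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega(t)=\min(2\lfloor t\rfloor+1,K)^d$. Comparing balls with cubes gives $\omega(t/\sqrt d)\le\#B(a,t)\le\omega(t)$, and $\omega(jt)\le(3j)^d\omega(t)$ for all $j\ge1$.

(ii) In each coordinate the ball projects to an arc of at most $2ks+1$ sites. This arc contains at most $2k+1$ intervals of length $s$ of the partition. It meets at most three others: one at each end, and the short one.
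\end{proof}

\section{Landscape law: the general case}\label{sec:law}

Throughout this section we fix $\mu>0$ and set
\[
r=\mu^{-1/2},\qquad s=\lceil r\rceil,\qquad \cF=\Bigl\{Q\in\cP(s):\ \min_Q\frac1u\le\mu\Bigr\},\qquad M=\#\cF.
\]
Thus $M=K^dN_u(\mu)$.

\subsection{Upper bound. Proof of Theorem~\ref{thm:upper}}
Taking $\chi=f/u$ in \eqref{eq:identity} gives $\ipc{f}{Hf}\ge\sum f^2/u$. We add \eqref{eq:form} and keep only the edges inside boxes:
\begin{equation}\label{eq:boxes}
2\ipc{f}{Hf}\ge\sum_{Q\in\cP(s)}\Bigl(\ \sum_{x\sim y\text{ in }Q}\bigl(f(x)-f(y)\bigr)^2+\sum_{x\in Q}\frac{f(x)^2}{u(x)}\Bigr).
\end{equation}
Suppose that $f\ne0$ has mean zero on each $Q\in\cF$. We claim that any box $Q$ on which $f\not\equiv0$ contributes more than $\mu\sum_Qf^2$ to \eqref{eq:boxes}. If $Q\notin\cF$, this holds because $1/u>\mu$ on $Q$. If $Q\in\cF$, then $Q$ has more than one site, so $s\ge2$ and $s\le2(s-1)<2r$. The Laplacian of a path with $\ell\ge2$ vertices has spectral gap $4\sin^2(\pi/2\ell)\ge4/\ell^2$. Hence that of $Q$, a product of paths, has gap at least $4/s^2>\mu$, and the claim follows.

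So $\ipc{f}{Hf}>\frac\mu2\|f\|^2$ for all non-zero $f$ in a subspace of codimension $M$. By the min-max principle, $N(\mu/2)\le N_u(\mu)$. As $\mu$ is arbitrary, this is Theorem~\ref{thm:upper}. \qed

\subsection{Contact points}
For each $x\in\Lambda$, choose a point $y=T(x)$ at which $u(\cdot)-\frac12|\cdot-x|^2$ is largest, so that
\begin{equation}\label{eq:contact}
u(y)-\tfrac12|y-x|^2\ge u(z)-\tfrac12|z-x|^2\qquad\text{for all }z\in\Lambda.
\end{equation}
In other words, a paraboloid centered at $x$ touches the graph of $u$ from above at $T(x)$.

\begin{lemma}\label{lem:contact}
Let $y\in T(\Lambda)$. Then
\begin{enumerate}
\item[(i)] $y$ has at most $3^d$ preimages under $T$;
\item[(ii)] $u(z)\le2u(y)+|z-y|^2$ for all $z\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T(x)=y$, and let $h\in\Z^d$ be a shortest representative of $y-x$. Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. Since $h\pm e_i$ represents $y\pm e_i-x$, taking $z=y\pm e_i$ in \eqref{eq:contact} gives
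\[
u(y\pm e_i)-u(y)\le\tfrac12\bigl((h_i\pm1)^2-h_i^2\bigr)=\tfrac12\pm h_i.
\]
These two inequalities confine the integer $h_i$ to an interval that depends only on $y$ and has length
\[
\ell_i=1-\bigl(u(y+e_i)+u(y-e_i)-2u(y)\bigr)\ge0.
\]
Now $\sum_i\ell_i=d-\Delta u(y)\le d+1$. By the inequality of arithmetic and geometric means, there are at most $\prod_i(1+\ell_i)\le(2+1/d)^d\le3^d$ possibilities for $h$, and hence for $x$. This proves (i).

Taking $z=x$ in \eqref{eq:contact} gives $\frac12|y-x|^2\le u(y)$. For general $z$, \eqref{eq:contact} and the inequality $\frac12|z-x|^2\le|z-y|^2+|y-x|^2$ then give
\[
u(z)\le u(y)+|z-y|^2+\tfrac12|y-x|^2\le2u(y)+|z-y|^2.\qedhere
\]
\end{proof}

\subsection{Lower bound. Proof of Theorem~\ref{thm:lower}}
We may assume that $M\ge1$. In each $Q\in\cF$ pick a site $a_Q$ with $u(a_Q)\ge r^2$, and set
\[
X=\bigcup_{Q\in\cF}B(a_Q,r),\qquad\Gamma=T(X),\qquad b=\#B(0,r),\qquad R=2\sqrt d\,r.
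\]

\medskip
\noindent{\bf Step 1: locating the contact points.}
We claim that
\begin{equation}\label{eq:Gamma}
u\ge r^2/2\ \text{ on }\Gamma,\qquad\text{and}\qquad\Gamma\subset\bigcup_{Q\in\cF}B(a_Q,R).
\end{equation}
Let $y=T(x)$ with $x\in B(a_Q,r)$. Taking $z=a_Q$ in \eqref{eq:contact} gives
\[
u(y)\ge\tfrac12r^2+\tfrac12|y-x|^2,
\]
which proves the first assertion. If $|y-x|\le r$, then $|y-a_Q|\le2r\le R$. Otherwise $u(y)>r^2$, so the box $Q'$ containing $y$ belongs to $\cF$, and $|y-a_{Q'}|\le\sqrt d\,(s-1)\le R$. This proves the second.

\medskip
\noindent{\bf Step 2: many balls are rich in contact points.}
By Lemma~\ref{lem:balls}(ii), the balls $B(a_Q,r)$ have overlap bounded by a dimensional constant, so $\#X\gtrsim Mb$. By \eqref{eq:Gamma} and Lemma~\ref{lem:contact}(i), there is a dimensional $\delta>0$ such that
\[
\sum_{Q\in\cF}\#\bigl(\Gamma\cap B(a_Q,R)\bigr)\ge\#\Gamma\ge3^{-d}\,\#X\ge2\delta Mb.
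\]
The terms smaller than $\delta b$ add up to at most $\delta Mb$, and every term is $\lesssim b$ by Lemma~\ref{lem:balls}(i). Hence $\gtrsim M$ boxes $Q\in\cF$ satisfy
\begin{equation}\label{eq:rich}
\#\bigl(\Gamma\cap B(a_Q,R)\bigr)\ge\delta b.
\end{equation}
Among them, choose a maximal family $\cG$ whose points $a_Q$ are at mutual distances greater than $4R+1$. Since $4R+1\lesssim s$, Lemma~\ref{lem:balls}(ii) shows that each chosen box excludes $\lesssim1$ others. Therefore $\#\cG\gtrsim M$.

\medskip
\noindent{\bf Step 3: the test functions.}
Fix $Q\in\cG$, and let $f_Q=u\chi$, where
\[
\chi(z)=\min\bigl\{1,\ (2-|z-a_Q|/R)_+\bigr\}.
\]
The cut-off $\chi$ equals $1$ on $B(a_Q,R)$, vanishes outside $B(a_Q,2R)$, and changes by at most $\min(1,1/r)$ along an edge. Let $m=u(y)$ be the minimum of $u$ over $\Gamma\cap B(a_Q,R)$, attained at a point $y$ of that set. By \eqref{eq:Gamma} and \eqref{eq:rich},
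\begin{equation}\label{eq:norm}
m\ge r^2/2\qquad\text{and}\qquad\|f_Q\|^2\ge\delta b\,m^2.
\end{equation}
If $z\in B(a_Q,2R)$ and $z'\sim z$, then Lemma~\ref{lem:contact}(ii) gives
\[
u(z)\le2m+(3R)^2\lesssim m,\qquad u(z')\le2m+(3R+1)^2\lesssim m+1.
\]
Since $m\le2\mu m^2$, it follows that
\begin{align*}
u(z)u(z')\bigl(\chi(z)-\chi(z')\bigr)^2&\lesssim m(m+1)\min(1,\mu)\le\mu m^2+m\lesssim\mu m^2,\\
u(z)\chi(z)^2&\lesssim m\lesssim\mu m^2.
\end{align*}
This bounds every non-zero term on the right side of \eqref{eq:identity}, and by Lemma~\ref{lem:balls}(i) there are $\lesssim b$ such terms. With \eqref{eq:norm}, we obtain
\[
\ipc{f_Q}{Hf_Q}\lesssim\mu\,b\,m^2\lesssim\mu\,\|f_Q\|^2.
\]

The supports of the functions $f_Q$, $Q\in\cG$, are at mutual distances greater than $1$. So $\ipc{f_Q}{f_{Q'}}=\ipc{f_Q}{Hf_{Q'}}=0$ for $Q\ne Q'$, and the last estimate holds on their span, which has dimension $\#\cG\gtrsim M$. By the min-max principle, $N(C\mu)\ge C^{-1}N_u(\mu)$ for a dimensional constant $C$. As $\mu$ is arbitrary, Theorem~\ref{thm:lower} follows with $c=1/C$. \qed

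\section{Landscape law for random potentials and at the top of the spectrum}\label{sec:random}

We first check that both theorems, and hence \eqref{eq:law}, remain valid for $V\equiv0$ with the convention $1/u=0$. The proof of Theorem~\ref{thm:upper} used $u$ only through the inequality $\ipc{f}{Hf}\ge\sum f^2/u$, which still holds. For Theorem~\ref{thm:lower}, compare with the constant potential $c\mu$. It has larger eigenvalues and the same value of $N_u(c\mu)$, since in both cases every box is counted.

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Take expectations in \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
We use the duality of \cite{LMF,WZ}. Let $\wt H=-\Delta+V_{\max}-V$, with integrated density of states $\wt N$. As $K$ is even, multiplication by $(-1)^{x_1+\dots+x_d}$ is well defined on $\Lambda$, and it conjugates $H$ to $4d+V_{\max}-\wt H$. Thus $1-N(\mu)$ is the fraction of the eigenvalues of $\wt H$ that lie strictly below $\wt\mu$, and so
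\[
\wt N(\wt\mu/2)\le1-N(\mu)\le\wt N(\wt\mu).
\]
Now apply \eqref{eq:law} to $\wt H$, and take expectations if $V$ is random.
\end{proof}

\end{document}
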